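\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage{fullpage}
\usepackage{microtype}

\newcommand{\bd}{\partial P}
\newcommand{\gap}{\operatorname{gap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fixed-Parameter Tractability for the Boundary-Boundary Art-Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giannopoulos asked in 2016 whether guarding a polygon is fixed-parameter tractable in the number $r$ of reflex vertices. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [SoCG 2020] gave $r^{O(r^2)}n^{O(1)}$-time algorithms for three variants on simple polygons, in each of which the guards or the points to be seen are vertices. The variants where both sets are continuous were left open.

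We answer the question for the boundary-boundary variant, where guards may stand anywhere on the boundary and must see all of it. We solve it exactly in time $r^{O(r)}n^{O(1)}$ on simple polygons, and in time $r^{O(r^2)}n^{O(1)}$ on polygons with holes. The same method improves all three earlier algorithms to $r^{O(r)}n^{O(1)}$. Under the exponential-time hypothesis, the exponent $r\log r$ is within a logarithmic factor of optimal.

Optimal boundary guards can be irrational. To find them we use the idea behind Stade's proof that the problem is in NP: two guards constrain each other through fractional-linear maps, and a cycle of such constraints holds a guard at a fixed point of their composition. The improved exponent comes from a new way to describe, in $O(r\log r)$ bits, how the guards share the boundary of a simple polygon.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Guarding problems.}

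Two points of a closed polygon $P$ \emph{see} each other if the segment joining them stays in $P$. Let X and Y each stand for the vertices of $P$ (Vertex), its boundary $\bd$ (Boundary), or all of $P$ (Point). An instance of the X-Y art-gallery problem consists of $P$ and an integer $k$. The question is whether $k$ guards chosen from X can together see all of Y.

Throughout, $P$ has $n$ vertices with rational coordinates. We work in the Turing model, and $n^{O(1)}$ includes a polynomial dependence on the bit length of the coordinates.

\paragraph{Reflex vertices as a parameter.}

A vertex is \emph{reflex} if its interior angle exceeds $\pi$. We write $r$ for the number of reflex vertices. If $r\ge1$, then the reflex vertices see all of $P$, and if $r=0$, then any vertex does \cite{ORourke}. So we assume from now on that $1\le k<r$.

Bonnet and Miltzow \cite{BM} proved that guarding a simple polygon is W[1]-hard with parameter $k$. This led Giannopoulos \cite{Giannopoulos} to ask whether it is fixed-parameter tractable (FPT) with parameter $r$, that is, solvable in time $f(r)n^{O(1)}$ for a computable $f$.

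\paragraph{Tractable variants.}

Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi \cite{AKLSZ} gave a positive answer for the vertex-vertex, vertex-boundary and boundary-vertex variants on simple polygons. Each of these has a discretization of polynomial size. They singled out the variants in which neither X nor Y is Vertex as a serious obstacle for exact algorithms. We show that the boundary-boundary variant is FPT, and we speed up the other three. \Cref{tab:results} lists the running times.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Variant & Previously & This paper\\
\hline
Vertex-Vertex, simple & $r^{O(r^2)}n^{O(1)}$ \cite{AKLSZ} & $r^{O(r)}n^{O(1)}$\\
Vertex-Boundary, simple & $r^{O(r^2)}n^{O(1)}$ \cite{AKLSZ} & $r^{O(r)}n^{O(1)}$\\
Boundary-Vertex, simple & $r^{O(r^2)}n^{O(1)}$ \cite{AKLSZ} & $r^{O(r)}n^{O(1)}$\\
Boundary-Boundary, simple & not known to be FPT & $r^{O(r)}n^{O(1)}$\\
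Boundary-Boundary, with holes & not known to be FPT & $r^{O(r^2)}n^{O(1)}$\\
\hline
\end{tabular}
\caption{Guarding a polygon with $r$ reflex vertices}
\label{tab:results}
\end{table}

\subsection{Background and related work}

\paragraph{Exact algorithms and lower bounds.}

The point-point and boundary-point variants are $\exists\mathbb{R}$-complete \cite{AAM}, and so is the point-boundary variant \cite{StadeER}. The general exact method, which Efrat and Har-Peled \cite{EH} attribute to Sharir, uses real algebraic geometry and takes time $n^{O(k)}$. As noted in \cite{AKLSZ}, the known NP-hardness reductions exclude time $2^{o(n)}$ under the exponential-time hypothesis (ETH). Since $r<n$, they also exclude time $2^{o(r)}n^{O(1)}$.

\paragraph{Continuous constraints on two variables.}

In 2025, Stade \cite{Stade} proved that the boundary-boundary variant is in NP, although it can require irrational guards. He expresses visibility by monotone fractional-linear constraints on two variables. He then shows that propagating them around a cycle leads to a fixed point of their composition. Such a fixed point solves a quadratic equation, so it can be written down. Cycles play a similar role for linear inequalities with two variables each \cite{AS,Shostak}.

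Stade's reduction guesses an edge for every guard and a subdivision of every edge, so it does not give an FPT algorithm. We take the idea of composing maps and passing to fixed points from his paper, but our proofs do not depend on its theorems.

\paragraph{Discrete monotone constraints.}

Over finite ordered domains, monotone constraints on two variables can be solved in polynomial time \cite{BHM,AKLSZ}. The algorithm of \cite{AKLSZ} guesses, for each convex part of the boundary, the sequence of guards responsible for it. It then solves the resulting monotone constraints. We follow this outline. Parts (a) and (c) of \Cref{lem:intervals} are continuous versions of lemmas from \cite{AKLSZ}, and \Cref{lem:blocking} is a relative of the order claim for terrains \cite{BKM}.

\subsection{Our results}

\begin{theorem}\label{thm:simple}
On simple polygons, the boundary-boundary art-gallery problem can be solved in time $r^{O(r)}n^{O(1)}$. The same holds for the vertex-vertex, vertex-boundary and boundary-vertex variants.
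\end{theorem}

\begin{theorem}\label{thm:holes}
On polygons with holes, the boundary-boundary art-gallery problem can be solved in time $r^{O(r^2)}n^{O(1)}$.
\end{theorem}

Both algorithms start by making the set of guard positions finite.

\begin{theorem}\label{thm:candidates}
Given $k$ and a polygon $P$, possibly with holes, we can compute in time $r^{O(k)}n^{O(1)}$ a set $G\subseteq\bd$ with the following property. If $k$ boundary guards can see $\bd$, then so can $k$ guards in $G$. The coordinates of each point of $G$ have the form $p+q\sqrt{d}$, with a common $d$, where $p,q,d$ are rationals with $n^{O(1)}$ bits.
\end{theorem}

We prove \Cref{thm:candidates} in \Cref{sec:candidates}. Projection through a reflex vertex is a piecewise fractional-linear map of the boundary. A composition of such maps is specified by its sequence of reflex vertices alone. The edges involved determine only its pieces, and the numbers of pieces add under composition. This is what keeps $k$ out of the exponent of $n$.

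The reflex vertices cut the boundary of a simple polygon into $r$ chains. A chain may be shared by as many as $k$ guards, so guessing the sequence of guards on every chain costs $k^{O(kr)}$. In \Cref{sec:visibility,sec:plans} we show that $r^{O(r)}$ guesses suffice. Apart from $O(r)$ exceptions in total, guards appear along a chain in the order in which they stand on the boundary. So it is enough to say which guards are skipped. A guard has to be skipped only when other guards are hidden from it, and a harmonic sum bounds the information needed to describe this.

\Cref{sec:algorithms} completes the proof of \Cref{thm:simple}, and \Cref{sec:holes} proves \Cref{thm:holes}.

\section{Candidate positions from fixed points}\label{sec:candidates}

In this section $P$ may have holes. A limit of segments in $P$ lies in $P$, so visibility is a closed condition. In particular, finitely many guards that see a dense subset of $\bd$ see all of it. Away from reflex vertices, visibility is also an open condition.

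\begin{lemma}\label{lem:stable}
Suppose that the segment $xy$ lies in $P$ and contains no reflex vertex. Then any points $x',y'\in P$ sufficiently close to $x,y$ see each other.
\end{lemma}

\begin{proof}
The path $x'xyy'$ lies in $P$ and has length close to $|xy|$. So a shortest path in $P$ from $x'$ to $y'$ stays close to $xy$ and misses every reflex vertex. Shortest paths bend only at reflex vertices, so this one is straight.
\end{proof}

\subsection{Shadows and their compositions}

Let $W$ consist of the vertices of $P$ and all points at which an edge meets a line through two vertices transversally. Then $|W|=O(n^3)$. The components of $\bd\setminus W$ are called \emph{elementary segments}.

Let $x\in\bd\setminus W$, and let $u$ be a reflex vertex that is not on the line of the edge containing $x$. Suppose there is a point $y\in\bd$ such that the segment $xy$ lies in $P$ and has $u$ in its interior. Then we call $y$ a \emph{shadow} of $x$ and write $\sigma_u(x)=y$.

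The line through $x$ and $u$ contains no vertex other than $u$. It therefore crosses between $P$ and its exterior at every other boundary point on it. So $x$ determines $y$ and $y$ determines $x$. As $x$ moves along an elementary segment, the line never passes another vertex, and it crosses the same edges in the same order. Hence on each elementary segment, $\sigma_u$ is either undefined or the central projection through $u$ into a single edge. If the edges are parameterized linearly, this projection is a nonconstant fractional-linear function with rational coefficients.

For reflex vertices $u$ and $v$, define the partial map
\[\tau_{uv}=\sigma_v^{-1}\circ\sigma_u.\]
Thus $\tau_{uv}(x)=x'$ means that $\sigma_u(x)=\sigma_v(x')$. A \emph{word} of length $j$ is a composition of $j$ such maps, and the word of length $0$ is the identity. Since $\tau_{uv}^{-1}=\tau_{vu}$, the inverse of a word is a word of the same length.

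\begin{lemma}\label{lem:words}
A word of length $j\ge1$ is injective, and its domain is a union of $O(jn^3)$ disjoint open segments, called its \emph{pieces}. On each piece it is a nonconstant fractional-linear map into one edge. The pieces and the maps can be computed in time polynomial in $j$ and $n$.
\end{lemma}

\begin{proof}
The maps $\sigma_u$ and $\sigma_u^{-1}$ have this form, with $O(n^3)$ pieces. Suppose $f$ and $f'$ have this form, with $p$ and $p'$ pieces. The pieces of $f'\circ f$ correspond to the nonempty intersections of the image of a piece of $f$ with a piece of $f'$. These are two families of disjoint intervals, so there are at most $p+p'$ such intersections. On each piece, the coefficients of a word are the entries of a product of $2j$ rational $2\times2$ matrices, so they have polynomially many bits. The same goes for the endpoints of the pieces, which are images of points of $W$ under such products.
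\end{proof}

On each piece, a word is either the identity or has at most two fixed points, which solve a quadratic equation. We call fixed points of the second kind \emph{isolated}.

\subsection{An extremal solution}

Let $Y$ consist of $W$ and the endpoints of the maximal boundary arcs seen from points of $W$, counting single points as arcs. This is a set of $n^{O(1)}$ rational points. Define
\[A=W\cup\bigcup_u\sigma_u^{-1}(Y).\]
Let $G$ consist of
\begin{itemize}
\item the images of points of $A$ under words of length at most $k$, and
\item the isolated fixed points of words of length at most $2k$.
\end{itemize}
There are $r^{O(k)}$ such words. By \Cref{lem:words}, the set $G$ satisfies the bounds of \Cref{thm:candidates} on running time and coordinates.

\begin{proof}[Proof of \Cref{thm:candidates}]
Order the positions on $\bd$ by edge and then by the parameter along the edge. Visibility is closed, so the $k$-tuples of boundary points that see $\bd$ form a compact set. Suppose it is nonempty, and let $(g_1,\dots,g_k)$ be its lexicographically greatest element. We show that every $g_i$ is in $G$.

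Suppose that $g_i\notin G$. In particular $g_i\notin W$. Form a multigraph on the guards outside $W$, with a \emph{link} from $j$ to $j'$ for each pair $u,v$ such that $\tau_{uv}(g_j)=g_{j'}$. Let $K$ be the component of $i$. For each $j\in K$, choose a word $w_j$ of length less than $k$ with $w_j(g_i)=g_j$, taking $w_i$ to be the identity. The assumption $g_i\notin G$ has two consequences.
\begin{itemize}
\item No $g_j$ with $j\in K$ lies in $A$, since $g_i=w_j^{-1}(g_j)$. So no shadow of such a guard lies in $Y$.
\item For each link $\tau_{uv}(g_j)=g_{j'}$ in $K$, the word $w_{j'}^{-1}\circ\tau_{uv}\circ w_j$ fixes $g_i$ and has length less than $2k$. The fixed point is not isolated, so this word is the identity near $g_i$.
\end{itemize}

For $x$ in a small open interval $J$ around $g_i$, set $g_j(x)=w_j(x)$ if $j\in K$, and $g_j(x)=g_j$ otherwise. Let $B(x)$ consist of $Y$ and all shadows of the guards $g_j(x)\notin W$. The moving guards stay in their elementary segments, so no shadow appears or disappears. At $x=g_i$, a shadow of a guard in $K$ can coincide with another point of $B(x)$ only through a link in $K$, and all these links persist on $J$. If $J$ is small, then distinct points also stay distinct. So the points of $B(x)$ move continuously without merging or splitting.

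We claim that the guards $g_j(x_1)$ see $\bd$ for every $x_1\in J$. It is enough to consider a point $p\notin B(x_1)$. Choose $p(x)\in\bd\setminus B(x)$ continuously for $x\in J$, with $p(x_1)=p$. Some guard $g_j$ sees $p(g_i)$. The set of $x\in J$ such that $g_j(x)$ sees $p(x)$ is nonempty and closed in $J$, so it remains to show that it is open.

If $g_j\in W$, this holds because the guard is stationary and $p(x)$ avoids $Y$. Otherwise, suppose that $g_j(x)$ sees $p(x)$. If the segment between them contains no reflex vertex, we apply \Cref{lem:stable}. If it contains a reflex vertex $u$, then $u$ lies on the line of the guard's edge, since otherwise $p(x)=\sigma_u(g_j(x))\in B(x)$. So $p(x)$ lies on that line too. As $p(x)\notin W$, its whole edge lies on the line. Both points then slide along one line within their edges, and they continue to see each other. This proves the claim.

Each $w_j$ is a homeomorphism near $g_i$. We can therefore choose $x_1$ so that the guard of least index in $K$ moves forward. This contradicts the choice of $(g_1,\dots,g_k)$.
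\end{proof}

\section{Visibility between chains}\label{sec:visibility}

In this section and the next two, $P$ is simple. We write $(p,q)$ and $[p,q]$ for the open and closed arcs of $\bd$ that run counterclockwise from $p$ to $q$. We make no general-position assumption. We use two standard consequences of the Jordan curve theorem (see \cite{Ghosh} for background).

\begin{itemize}
\item[(V1)] If distinct points $p_1,p_2,p_3,p_4$ occur in this order around $\bd$, then every path in $P$ from $p_1$ to $p_3$ meets every path in $P$ from $p_2$ to $p_4$.
\item[(V2)] For a boundary point $p\ne g$ seen by $g\in\bd$, let $\theta_g(p)\in[0,2\pi)$ be the counterclockwise angle from the edge leaving $g$ to the segment $gp$. Then $\theta_g$ is nondecreasing as $p$ travels counterclockwise from $g$.
\end{itemize}

\subsection{Pockets}

A \emph{pocket} of $g\in\bd$ is a maximal arc of $\bd$ that $g$ does not see. Pockets are open arcs, and $g$ sees both ends of each of them. Since $g$ sees a neighborhood of itself in $\bd$, it is not an end of a pocket.

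\begin{lemma}\label{lem:pockets}
The two ends of a pocket of $g$ lie on a common ray from $g$, and the nearer end is a reflex vertex.
\end{lemma}

\begin{proof}
If the ends had different angles $\theta_g$, then a ray at an intermediate angle would reach a visible boundary point. By (V2), that point would lie in the pocket. So the nearer end is interior to the segment from $g$ to the farther end. If it were not reflex, the boundary would run along this segment on both sides of it and would be visible on both sides.
\end{proof}

\begin{lemma}\label{lem:blocking}
Let $(u,s)$ be a pocket of $g$ with nearer end $u$. Then no point of $(g,u)$ sees a point of this pocket. Symmetrically, if $(s,v)$ is a pocket of $g$ with nearer end $v$, then no point of $(v,g)$ sees a point of it.
\end{lemma}

\begin{proof}
Suppose that $h\in(g,u)$ sees $p\in(u,s)$. Let $\ell$ be the line through $g,u,s$. By (V1), the segment $hp$ meets both of the segments $gu$ and $us$. It is not contained in $\ell$, since then $g$ would see $p$ along $\ell$. So it meets $\ell$ in a single point, which must be $u$.

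Starting from $u$, the boundary visits $p,s,g,h$ in this order, and $u$ sees all four. By (V2),
\[\theta_u(p)\le\theta_u(s)\le\theta_u(g)\le\theta_u(h).\]
The vertex $u$ is interior to both $gs$ and $hp$, so $\theta_u(g)-\theta_u(s)=\pi=\theta_u(h)-\theta_u(p)$. Hence $\theta_u(p)=\theta_u(s)$ and $p\in\ell$, a contradiction. The second statement is the mirror image of the first.
\end{proof}

\subsection{Chains and cells}

A \emph{chain} is an open arc $C=(a,b)$ between consecutive reflex vertices. We order its closure from $a$ to $b$. We say that $g$ \emph{sees} $C$ if it sees at least one point of $C$. In that case, let $\lambda_C(g)$ and $\rho_C(g)$ be the infimum and supremum of the points of $C$ that it sees. We drop the subscript when $C$ is clear.

If $\lambda(g)>a$, then $\lambda(g)$ is an end of a pocket of $g$ and is not reflex. By \Cref{lem:pockets}, this pocket is $(u,\lambda(g))$, where the nearer end $u$ is reflex. Likewise, if $\rho(g)<b$, then $g$ has a pocket $(\rho(g),v)$ whose nearer end $v$ is reflex.

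\begin{lemma}\label{lem:intervals}
Let $C$ and $D$ be chains, not necessarily distinct.
\begin{itemize}
\item[(a)] If $g\in\bd$ sees $C$, then it sees exactly the points $p\in C$ with $\lambda_C(g)\le p\le\rho_C(g)$.
\item[(b)] The points of $D$ that see $C$ form an interval.
\item[(c)] On this interval, $\lambda_C$ and $\rho_C$ are nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A pocket between two visible points of $C$ would have no reflex end.

(b) Suppose $h<g<h'$ in $D$, and $g$ does not see $C$. Then $C$ lies in one pocket of $g$, whose nearer end is reflex and so is outside $D$. Depending on which end is nearer, \Cref{lem:blocking} shows that $h'$ or $h$ does not see $C$.

(c) Suppose $g<h$ in $D$ and $\lambda(h)<\lambda(g)$. Then $h$ sees a point of the pocket $(u,\lambda(g))$ of $g$. But $u$ is reflex, so $h\in(g,u)$, contradicting \Cref{lem:blocking}. The argument for $\rho$ is symmetric.
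\end{proof}

We partition $\bd$ into \emph{cells}. Each reflex vertex is a cell. Two points of the same chain are in the same cell if they see the same chains and the same reflex vertices. By (a) and (b), each of these $2r$ conditions selects an interval of the chain. So there are $O(r^2)$ cells.

\subsection{Screens}

Fix a chain $C=(a,b)$, and order the complementary arc $[b,a]$ from $b$ to $a$. Let $h\in[b,a]$ see $C$.

The \emph{left screen} of $h$ at $C$ is the arc $[u,a]$, where $u$ is the last reflex vertex in $(h,a]$ that $h$ sees. If $h=a$, the left screen is empty. Otherwise $u$ exists: it is $a$ when $\lambda(h)=a$, and it is the nearer end of the pocket $(u,\lambda(h))$ when $\lambda(h)>a$. Symmetrically, the \emph{right screen} is $[b,v]$, where $v$ is the first reflex vertex in $[b,h)$ that $h$ sees. It is empty if $h=b$. Both screens depend only on the cell of $h$.

\begin{lemma}\label{lem:screens}
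Let $h<h'$ be points of $[b,a]$ that see $C$.
\begin{itemize}
\item[(a)] If $\lambda(h')<\lambda(h)$, then $h'$ is in the left screen of $h$. If $\rho(h')<\rho(h)$, then $h$ is in the right screen of $h'$.
\item[(b)] If $\rho(h')<\lambda(h)$, then the left screen of $h$ and the right screen of $h'$ together contain $[b,a]$.
\end{itemize}
Moreover, the left screens of one point at different chains are disjoint, and so are its right screens.
\end{lemma}

\begin{proof}
(a) If $\lambda(h')<\lambda(h)$, then $h'$ sees a point of the pocket $(u,\lambda(h))$ of $h$. By \Cref{lem:blocking}, $h'\notin(h,u)$, so $h'\in[u,a]$. The other statement is symmetric.

(b) Consider the pocket $(u,\lambda(h))$ of $h$ and the pocket $(\rho(h'),v)$ of $h'$. By (a), $h\le v$. The vertex $v$ lies on the segment from $h'$ to $\rho(h')$, so it sees $\rho(h')$, which is in the pocket of $h$. Hence $v\ne h$, and $v\notin(h,u)$ by \Cref{lem:blocking}. So $v\ge u$.

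Finally, suppose that $h$ sees the chains $C=(a,b)$ and $C'=(a',b')$ and lies in neither. Let $C$ come first counterclockwise from $h$. The left screen at $C$ lies in $(h,a]$. The left screen at $C'$ is either $\{a'\}$ or begins at the reflex end of a pocket. That pocket contains neither $h$ nor the visible points of $C$. In both cases the screen lies in $[b,a']$, so the two screens are disjoint. Right screens are symmetric.
\end{proof}

\section{Short descriptions of covers}\label{sec:plans}

Let $T\subseteq\bd$ be the set that must be seen. For $p,q$ in the closure of a chain $C=(a,b)$, write $\gap(p,q)=\{t\in C:p<t<q\}$. This set is empty if $q\le p$. A list $f_1,\dots,f_s$ of guards that see $C$ is a \emph{cover} of $C$ if $T$ is disjoint from each of
\begin{equation}\label{eq:gaps}
\gap(a,\lambda(f_1)),\qquad \gap(\rho(f_i),\lambda(f_{i+1}))\quad(1\le i<s),\qquad \gap(\rho(f_s),b).
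\end{equation}
The empty list is a cover if $T\cap C=\emptyset$.

The guards in a cover see every $t\in T\cap C$. Indeed, $\lambda(f_1)\le t$, and if $i$ is the last index with $\lambda(f_i)\le t$, then $t\le\rho(f_i)$. So $f_i$ sees $t$ by \Cref{lem:intervals}(a).

A \emph{plan} assigns to every chain a list of guard numbers from $\{1,\dots,k\}$. Fix a reflex vertex $o$. The main result of this section is the following.

\begin{theorem}\label{thm:plans}
Given cells $Q_1,\dots,Q_k$, together with the chains and reflex vertices that each of them sees, we can list $r^{O(r)}$ plans in time $r^{O(r)}$ with the following property. Suppose that distinct guards $g_i\in Q_i$, numbered counterclockwise starting at $o$, see $T$. Then one of the listed plans gives a cover of every chain.
\end{theorem}

For the rest of the section we fix such guards. We construct covers for them and then bound the information needed to describe these covers.

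\subsection{Minimal covers are almost sorted}

For each chain $C$, choose an inclusion-minimal set of guards that sees $T\cap C$, and list it by increasing $\lambda$. No visible interval on the list contains another, so both $\lambda$ and $\rho$ increase strictly along it. It follows that the list is a cover. If $h'$ precedes $h$ and they are not adjacent on the list, then
\begin{equation}\label{eq:far}
\rho(h')<\lambda(h),
\end{equation}
since otherwise the entries between them would be redundant.

\begin{lemma}\label{lem:sorted}
We can mark at most $3k+r$ entries in all the lists together, so that the unmarked entries for each chain $C=(a,b)$ lie on $[b,a]$ and are listed in increasing order along $[b,a]$.
\end{lemma}

\begin{proof}
Mark the entry $h$ on the list for $C$ if $h\in C$, or if one of the screens of $h$ at $C$ contains $o$. By the disjointness in \Cref{lem:screens}, each guard is marked for at most three chains.

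An \emph{inversion} is a pair of unmarked entries such that $h'$ precedes $h$ on the list but $h<h'$ on $[b,a]$. The entries of an inversion must be adjacent. Otherwise \eqref{eq:far} and \Cref{lem:screens}(b) would put $o$ in one of their screens. By \Cref{lem:screens}(a), $h'$ is in the left screen of $h$, and $h$ is in the right screen of $h'$. Neither screen contains $o$, so
\[h<o<h'.\]

Suppose one list had two inversions $(h_1',h_1)$ and $(h_2',h_2)$, with $h_1'$ preceding $h_2'$. Then $h_2<o<h_1'$, so $(h_1',h_2)$ would be an inversion of non-adjacent entries. Thus each list has at most one inversion, and we mark one of its two entries.
\end{proof}

A \emph{stretch} is a maximal block of consecutive unmarked entries on a list. By \Cref{lem:sorted}, there are $O(r)$ marked entries and stretches in total.

\subsection{Filling in the stretches}

A stretch could use an arbitrary subset of the guards between its first and last entries. We make it cheaper to describe by adding redundant guards.

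Fix $C=(a,b)$, and let $h_1<\dots<h_m$ be all the guards on $[b,a]$. Let $I$ be the set of indices $i$ such that $h_i$ sees $C$, and write $\lambda_i$ and $\rho_i$ for $\lambda(h_i)$ and $\rho(h_i)$. Let $S\subseteq I$ index the unmarked entries. By \Cref{lem:sorted}, $\lambda_i$ and $\rho_i$ increase with $i$ on $S$.

The \emph{left level} of $i$ is $\lfloor\log_2(m+1-i)\rfloor$, and its \emph{right level} is $\lfloor\log_2 i\rfloor$. A level is \emph{occupied} if it contains an element of $S$. Define
\begin{align*}
L_C&=\{i\in I:\text{the left level of $i$ is unoccupied, or }\lambda_j<\lambda_i\text{ for some }j\in S\text{ with }j>i\},\\
R_C&=\{i\in I:\text{the right level of $i$ is unoccupied, or }\rho_j>\rho_i\text{ for some }j\in S\text{ with }j<i\},
\end{align*}
and let $Z_C=I\setminus(L_C\cup R_C)$. Note that $S\subseteq Z_C$.

\begin{lemma}\label{lem:filling}
Replace each stretch by the increasing list of all $h_i$ with $i\in Z_C$ that lie between its first and last entries, inclusive. The resulting list is still a cover of $C$.
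\end{lemma}

\begin{proof}
The first and last entries of a stretch do not change. Let $h_p,h_q$ be consecutive entries of a new stretch. There are consecutive entries $h_i,h_j$ of the old stretch with $i\le p<q\le j$. Since $p\notin R_C$, we have $\rho_p\ge\rho_i$. Since $q\notin L_C$, we have $\lambda_q\le\lambda_j$. So $\gap(\rho_p,\lambda_q)\subseteq\gap(\rho_i,\lambda_j)$, which is disjoint from $T$.
\end{proof}

\subsection{Counting the skipped guards}

For $i\in I$, let $x_i=m+1-i$ be the number of guards on $[h_i,a]$. Let $\alpha_i$ be the number of guards in the left screen of $h_i$ at $C$. The \emph{weight} of $i$ is $\alpha_i/x_i$, and $\omega(C)$ denotes the total weight of $I$. The set $I$ and all of these numbers are determined by $Q_1,\dots,Q_k$.

\begin{lemma}\label{lem:weight}
$\sum_C\omega(C)\le k(1+\ln k)$.
\end{lemma}

\begin{proof}
Fix a guard $h$, and rank the guards $1,\dots,k$ counterclockwise, starting with $h$. If $h$ has weight $\alpha/x$ at $C$, then the guards in its left screen at $C$ have ranks $x-\alpha+1,\dots,x$. So its weight is at most the sum of the reciprocals of these ranks. Its left screens are disjoint, so its weights sum to at most $1+\frac12+\dots+\frac1k$.
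\end{proof}

\begin{lemma}\label{lem:counting}
From $Q_1,\dots,Q_k$ we can list at most $2k^3(4e)^{\omega(C)}$ sets, one of which is $L_C$.
\end{lemma}

\begin{proof}
In this proof, levels are left levels, so they decrease as the index increases. We first guess the set of occupied levels, for which there are at most $2k$ choices. Call $i\in I$ \emph{heavy} if its weight is at least $1/2$, and \emph{light} otherwise. There are at most $2\omega(C)$ heavy indices. We guess which of them are in $L_C$, with at most $4^{\omega(C)}$ choices. It remains to describe the light members of $L_C$ on occupied levels.

By \Cref{lem:screens}(a),
\begin{equation}\label{eq:hidden}
i<j\text{ and }\lambda_j<\lambda_i\quad\Longrightarrow\quad \alpha_i\ge x_j,
\end{equation}
because the screen of $h_i$ then contains $h_j,\dots,h_m$. If $i$ is light, this gives $x_j<x_i/2$, so $j$ is on a lower level than $i$.

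Let $c$ be an occupied level. We have just shown that $\lambda_i$ is nondecreasing on the light indices of level $c$. We have also shown that such an index $i$ is in $L_C$ exactly when $\lambda_j<\lambda_i$ for some $j\in S$ on a lower level. So the light members of $L_C$ on level $c$ form a final segment of the light indices of that level. They are determined by their number $N_c$.

If $c$ is the lowest occupied level, then $N_c=0$. Otherwise, let $c'<c$ be the next occupied level, and let $j_0$ be the least element of $S$ on level $c'$. Among the elements of $S$ below level $c$, it has the smallest value of $\lambda$. So each of the $N_c$ indices $i$ satisfies $\lambda_{j_0}<\lambda_i$. By \eqref{eq:hidden}, $\alpha_i\ge x_{j_0}\ge2^{c'}$, while $x_i<2^{c+1}$. Each of these indices therefore has weight at least $2^{c'-c-1}$. If $\omega_c$ is the total weight on level $c$, the number of possible values of $N_c$ is at most
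\[1+2^{c-c'+1}\omega_c\le 4^{c-c'}e^{\omega_c}.\]
The differences $c-c'$ sum to at most $\log_2k$. So the product of these bounds is at most $k^2e^{\omega(C)}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:plans}]
By \Cref{lem:weight,lem:counting}, we can list at most
\[(2k^3)^r(4e)^{k(1+\ln k)}=r^{O(r)}\]
families of sets, one of which is $(L_C)_C$. The mirror-image argument does the same for $(R_C)_C$. Together these families determine the sets $Z_C$.

Given the $Z_C$, the covers from \Cref{lem:filling} are described by a sequence of $O(r)$ items. Each item names a chain, and either a marked guard or the first and last guards of a stretch. There are $r^{O(r)}$ such sequences. We output the plan for each combination of these choices.
\end{proof}

\section{Algorithms for simple polygons}\label{sec:algorithms}

Consider variables that range over finite linearly ordered sets. A constraint on two variables is \emph{monotone} if each of its two arguments has a direction in which it can be moved without turning a satisfying pair into a violating one. The same variable may be used for both arguments. The next lemma is known \cite{BHM,AKLSZ}, and we recall its short proof.

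\begin{lemma}\label{lem:twosat}
A system of unary constraints and monotone binary constraints, given by tables, can be solved in polynomial time.
\end{lemma}

\begin{proof}
Enforce the unary constraints by deleting values. For each variable $x$ and value $p$, introduce a Boolean variable for the statement $x\ge p$. Add implications to make these variables consistent, and require the statement to hold for the least value. Consider a constraint on $(x,y)$ that is preserved by increasing $x$ and by decreasing $y$; the other cases are alike. It is equivalent to the conjunction of the clauses $(x>p)\vee(y<q)$ over all violating pairs $(p,q)$. The result is an instance of 2SAT.
\end{proof}

\begin{proof}[Proof of \Cref{thm:simple}]
Let $T$ be $\bd$ or the set of vertices, according to the variant. We first choose a finite set $G$ of guard positions that contains a solution if one exists.
\begin{itemize}
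\item If the guards must be vertices, $G$ is the set of vertices.
\item For the boundary-vertex variant, $G$ consists of the vertices and the endpoints of the maximal arcs seen from vertices. Any guard can slide along its edge to a point of $G$ without losing sight of a vertex.
\item For the boundary-boundary variant, $G$ is the set from \Cref{thm:candidates}.
\end{itemize}
In each case $|G|\le r^{O(r)}n^{O(1)}$. For each $g\in G$, we compute its cell and the points $\lambda_C(g)$ and $\rho_C(g)$. This takes polynomial time per point, using arithmetic in a quadratic field. Numbers from two such fields can also be compared in polynomial time.

We try each $k'\le k$ and each of the $r^{O(r)}$ sequences of cells $Q_1,\dots,Q_{k'}$ that meet $G$. We discard a sequence if some reflex vertex is seen from none of its cells. For each remaining sequence we try every plan from \Cref{thm:plans}, discarding those that assign a guard to a chain that its cell does not see.

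We then look for positions $g_i\in G\cap Q_i$ that make every list of the plan a cover. Each condition in \eqref{eq:gaps} involves at most two guards, and it is preserved when the gap shrinks. Each cell is a single point or lies in one chain. So these conditions are monotone by \Cref{lem:intervals}(c), and we can decide them with \Cref{lem:twosat}.

If some system has a solution, then its guards see $T\cap C$ for every chain $C$, and they see every reflex vertex. So they see $T$. Conversely, suppose that at most $k$ distinct points of $G$ see $T$, and number them counterclockwise starting at $o$. By \Cref{thm:plans}, they solve one of the systems. There are $r^{O(r)}$ systems, each of size polynomial in $|G|$ and $n$.
\end{proof}

\section{Polygons with holes}\label{sec:holes}

With holes, a guard can see several intervals of one chain, and \Cref{sec:plans} no longer applies. Instead we guess the order of all the shadows. For this we need to understand the maps $\sigma_u$ on arcs whose number depends only on $r$.

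Delete all vertices with angle $\pi$. Let $V$ consist of the reflex vertices, their neighbors, and one vertex of the outer boundary. Let $U$ consist of $V$ and the endpoints of those maximal segments in $P$ that contain two points of $V$. Then $|U|=O(r^2)$, and the components of $\bd\setminus U$ are open arcs.

\begin{lemma}\label{lem:segments}
Let $x\in\bd\setminus U$. Let $\ell$ be a maximal segment in $P$ that contains $x$ and has a reflex vertex $u$ in its interior. Then one of the following holds.
\begin{itemize}
\item[(i)] The point $x$ is an endpoint of $\ell$. The only point of $V$ on $\ell$ is $u$, and $\ell$ meets $\bd$ only at $u$ and at its two endpoints.
\item[(ii)] Every point of $\ell\cap\bd$ outside $U$, including $x$, is interior to an edge contained in $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
A boundary point in the interior of $\ell$ is either a reflex vertex or interior to an edge contained in $\ell$. Suppose that $\ell$ contains an edge. Since $u$ is interior to $\ell$, this edge is not all of $\ell$, so one of its endpoints is interior to $\ell$ and is reflex. Then $\ell$ contains two points of $V$, its endpoints are in $U$, and (ii) holds.

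If $\ell$ contains no edge, then $x$ is an endpoint of $\ell$. Since $x\notin U$, the segment contains only one point of $V$, and (i) holds.
\end{proof}

In case (i), we let $\sigma_u(x)$ be the other endpoint of $\ell$, and again call it a shadow of $x$. This agrees with \Cref{sec:candidates} where both definitions apply. The map $\sigma_u$ is injective, and $\sigma_u(x)\ne\sigma_v(x)$ when $u\ne v$.

\begin{lemma}\label{lem:domain}
On each component $D$ of $\bd\setminus U$, the map $\sigma_u$ is either nowhere defined, or everywhere defined and continuous.
\end{lemma}

\begin{proof}
In case (i), both edges at $u$ lie strictly on one side of $\ell$. Near each endpoint of $\ell$, the polygon is convex and $\ell$ arrives through its interior. Turning the line slightly about $u$ therefore moves both endpoints continuously and strictly monotonically along $\bd$. So the domain of $\sigma_u$ is open, and $\sigma_u$ is continuous.

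Now let $x_i\to x\in D$, with each $\sigma_u(x_i)$ defined. Passing to a subsequence, $\sigma_u(x_i)\to y$. The points $\sigma_u(x_i)$ avoid the two edges at $u$, so $y\ne u$. Hence $u$ is interior to the segment $xy\subseteq P$. If the maximal segment containing $xy$ were in case (ii), then $x_i$ would lie on the same edge as $x$ for large $i$, and $\sigma_u(x_i)$ would be undefined. So we are in case (i), and the domain is closed in $D$.
\end{proof}

Let $U'=U\cup\bigcup_u\sigma_u^{-1}(U)$, so $|U'|=O(r^3)$. Let $D$ be a component of $\bd\setminus U'$. If $\sigma_u$ is defined on $D$, then it maps $D$ continuously and injectively, hence monotonically, into one component of $\bd\setminus U$. So for each component $E$ of $\bd\setminus U$, the shadows of $x\in D$ that lie in $E$ come from a fixed set of reflex vertices. They never coincide, so they also appear in a fixed order. They cut $E$ into open arcs, which we call the \emph{slots} of $x$ and which vary continuously with $x$.

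\begin{lemma}\label{lem:slots}
Each slot is either completely seen by $x$ for every $x\in D$, or completely hidden from $x$ for every $x\in D$.
\end{lemma}

\begin{proof}
The pairs $(x,y)$ with $x\in D$ and $y$ in the given slot of $x$ form a connected set. The visible pairs are closed in it, and we show that they are open. Suppose $x$ sees $y$. If $xy$ contains no reflex vertex, we use \Cref{lem:stable}. Otherwise we apply \Cref{lem:segments} to the maximal segment containing $xy$. In case (i), $y$ would be a shadow of $x$, which it is not. In case (ii), $x$ and $y$ are interior to edges on a common line, so they still see each other after a small motion.
\end{proof}

\begin{proof}[Proof of \Cref{thm:holes}]
Compute $G$ from \Cref{thm:candidates}. For each guard, guess either a point of $U'$ or a component $D$ of $\bd\setminus U'$. There are $r^{O(k)}$ choices. Guards of the first kind are \emph{fixed}. A guard of the second kind is \emph{free}, and its position is a variable ranging over $G\cap D$. By \Cref{lem:slots}, we can find its shadows and its visible slots by testing one point of $D$.

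The free guards have at most $kr$ shadows. For each component $E$ of $\bd\setminus U$, guess a linear order on the shadows in $E$ that extends the order of each guard's own shadows. There are $(kr)^{O(kr)}$ choices in total. Add the two ends of $E$ as its first and last elements.

For consecutive elements $s,s'$, impose the constraint $s\le s'$. The guessed order specifies, for each free guard, the slot that contains the open interval between $s$ and $s'$. If none of these slots is visible, also require every point of this interval to be seen by a fixed guard. Shadows move monotonically, so both constraints are monotone and involve at most two variables. We solve the system with \Cref{lem:twosat}.

A solution sees all of $\bd$ except possibly $U$ and the shadows. These are finitely many points, so it sees $\bd$. Conversely, $k$ guards in $G$ that see $\bd$ satisfy the system obtained by sorting their shadows, with ties broken arbitrarily. The total running time is $r^{O(kr)}n^{O(1)}$, and $k<r$.
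\end{proof}

\section{Conclusion}

All four art-gallery variants in which the guards and the points to be seen lie on the boundary can be solved in time $r^{O(r)}n^{O(1)}$ on simple polygons. In particular, they take polynomial time when $r=O(\log n/\log\log n)$. This includes the boundary-boundary variant, despite its irrational solutions, and that variant remains FPT in the presence of holes.

We have not settled Giannopoulos's question for the five variants in which X or Y is Point. There a single condition can involve three sightlines, and both the fixed-point argument and the reduction to 2SAT need constraints on only two variables.

Two quantitative questions remain. For simple polygons, our bound is $2^{O(r\log r)}$, while ETH is only known to exclude $2^{o(r)}$. For polygons with holes, we do not know whether the exponent has to be quadratic in $r$.

\end{document}
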